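\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\x{\underline x}
\def\n{\underline n}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\one{\mathbf 1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Lengths of Powers of Systems of Parameters\\ and Diophantine Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x_1,\ldots,x_d$ be a system of parameters of a ring $R$. We prove that in characteristic zero the function $\ell(R/(x_1^{n_1},\ldots,x_d^{n_d}))$ can count the integer points of any affine variety. For every integer polynomial $P$ there is a normal graded domain for which this length, with the exponents equal in blocks, is a polynomial plus the number of zeros of $P$ in a box. Diophantine equations of unrestricted complexity occur already when the non-Cohen-Macaulay locus is a curve. Hence no algorithm decides whether $\ell(R/(x_1^n,\ldots,x_d^n))$ is eventually a polynomial, or whether the function of independent exponents is eventually piecewise polynomial. We also use this function to determine which systems of parameters have the property of parametric decomposition.
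\end{abstract}

\section{Introduction}
In this paper $(R,\m)$ stands for a Noetherian local ring, or for a positively graded algebra over a field with its irrelevant ideal, and $M$ for a finitely generated $R$-module of dimension $d$. Given a system of parameters $\x=x_1,\ldots,x_d$ of $M$ and positive integers $\n=(n_1,\ldots,n_d)$, put
$$\q(\n)=(x_1^{n_1},\ldots,x_d^{n_d}),\qquad \lambda_M(\n)=\ell(M/\q(\n)M).$$
A question going back to Sharp (see \cite{SH,C1}) asks whether $\lambda_M$ is a polynomial for large exponents. Garc\'ia Roig and Kirby \cite{GK} showed that this is true for generalized Cohen-Macaulay modules and false in general. Cuong \cite{C1} gave a criterion for polynomiality, and the study of polynomial upper bounds \cite{G,C2} led to the notion of polynomial type. Explicit formulas are available for special parameters. In particular, $\lambda_M$ is a polynomial for a good system of parameters of a sequentially Cohen-Macaulay module \cite{CC}. Cuong and Truong \cite{CT} proved that a good system of parameters decomposes the powers of $(\x)$ into the ideals $\q(\n)$ exactly when the module is sequentially Cohen-Macaulay, and they deduced a formula for the Hilbert-Samuel function.

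For arbitrary parameters one may still hope for a formula made of finitely many polynomials. The same hope was raised for the length of the module of generalized fractions $R/\q(\n)^{\lim}$, which is the image of $R/\q(\n)$ in $H^d_\m(R)$; see \cite{SH,CMN} and \cite[Section 5]{MQ}. Morales and Quy \cite{MQ} refuted the latter in characteristic $p$, using Brenner's irrational Hilbert-Kunz multiplicity \cite{B}.

Our aim is to show that in characteristic zero these lengths are as complicated as Diophantine equations. For $P\in\Z[T_1,\ldots,T_r]$ set
$$N_P(n_1,\ldots,n_r)=\#\{a\in\Z^r\mid P(a)=0,\ -n_i<a_i\leqslant n_i\text{ for all }i\}.$$
The main result is the following.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero, $P\in\Z[T_1,\ldots,T_r]$ and $d=4r+4$. There are a standard graded normal domain $R$ over $k$ of dimension $d$ and depth $d-1$, a linear system of parameters of $R$ divided into $r+1$ blocks of four elements, and polynomials $Q,Q'$ with the following property. If $\n$ assigns the exponent $n_i$ to the $i$-th block, $0\leqslant i\leqslant r$, then for all $n_0,\ldots,n_r\geqslant1$,

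\smallskip
\noindent (i) $\ell(R/\q(\n))=Q(n_0,\ldots,n_r)+N_P(n_1,\ldots,n_r)$;

\noindent (ii) $\ell(R/\q(\n)^{\lim})=Q'(n_0,\ldots,n_r)-2N_P(n_1,\ldots,n_r)$.

\smallskip
\noindent A formula of type (i) also holds for a system of parameters of a sequentially Cohen-Macaulay ring of dimension $d$.
\end{theorem}

Systems of equations are covered by taking sums of squares. As an example, $P=T_1^2+T_2^2-T_3$ gives a normal domain for which $\ell(R/(x_1^n,\ldots,x_{16}^n))$ is, for $n\geqslant2$, a polynomial plus the number of lattice points in the disc of radius $\sqrt n$. The last assertion of the theorem shows how much the explicit formulas for sequentially Cohen-Macaulay modules depend on the parameters being good.

If the non-Cohen-Macaulay locus of a graded domain has dimension at most zero, then $\lambda_R$ is eventually a polynomial by \cite{GK}. Diophantine equations appear in the very next case, where we can give the function for all exponents. We write $[\mathcal C]$ for $1$ if the condition $\mathcal C$ holds and for $0$ otherwise.

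\begin{theorem}\label{curve}
Let $k$ be a field of characteristic zero and $P\in\Z[T_1,\ldots,T_r]$ with $r\geqslant3$. There are a standard graded normal domain $R$ over $k$ whose non-Cohen-Macaulay locus has dimension one, a linear system of parameters $x_1,y_1,\ldots,x_r,y_r$, and integers $e,a_i,b_i,c$ such that, for all $m_i,n_i\geqslant 1$,
\begin{align*}
\ell\big(R/(x_1^{m_1},y_1^{n_1},\ldots,x_r^{m_r},y_r^{n_r})\big)
={}&e\prod_{i}m_in_i+\sum_{i}\big(a_i\min\{m_i,n_i\}+b_i[m_i\ne n_i]\big)+c\\
&+\big[\,\underline m=\n\text{ and }P(n_1^2,\ldots,n_r^2)=0\,\big].
\end{align*}
\end{theorem}

Call a function on a subset of $\N^d$ \emph{piecewise polynomial} if its domain is a finite union of sets $a+\N b_1+\cdots+\N b_s$, on each of which it agrees with a polynomial. This includes the functions that are quasi-polynomial on the pieces of a finite rational polyhedral subdivision.

\begin{cor}\label{undec}
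There is no algorithm which, given a standard graded normal domain $R$ over $\mathbb Q$ and a linear system of parameters, decides

\smallskip
\noindent (i) whether $\ell(R/(x_1^n,\ldots,x_d^n))$ is a polynomial for $n\gg0$, or whether it is given by finitely many polynomials;

\noindent (ii) whether $\lambda_R(\n)$ is piecewise polynomial for $n_1,\ldots,n_d\gg0$, even if the non-Cohen-Macaulay locus of $R$ has dimension one.

\smallskip
\noindent Each of these problems is undecidable in some fixed dimension.
\end{cor}

We do not claim undecidability of the narrower question whether $\lambda_R$ is a single polynomial in $d$ independent large exponents, which is the case treated in \cite{C1}.

The key to Theorem \ref{main} is one module over the quadric $x_{00}x_{11}=x_{01}x_{10}$. Modulo $n$-th powers, its top degree carries a pencil whose eigenvalues are exactly the integers in $(-n,n]$. The idea of placing determinants in the graded pieces of such modules appears in the work of Katzman \cite{Ka} and of Singh and Swanson \cite{SS} on local cohomology. For a different recent use of Hilbert's tenth problem in commutative algebra, see \cite{BHK}.

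Section 2 prepares two reductions. Theorem \ref{main} is proved in Section 3, and Theorem \ref{curve} and the corollary in Section 4. In Section 5 we return to the question of \cite{CT} and characterize parametric decomposition for every system of parameters, good or not (Theorem \ref{pd}).

\section{Preliminaries}
In Sections 2--4, $k$ has characteristic zero and $S$ is a standard graded polynomial ring over $k$. Modules are finitely generated and graded, maps are homogeneous, and degree shifts are suppressed. The variables $x_1,\ldots,x_d$ of $S$ play the role of the parameters, and $A=S/\q(\n)$. For an $S$-module $N$ put
$$h_i(N)=\dim_k\Tor^S_i(N,A),\qquad \chi_j(N)=\sum_{i\geqslant j}(-1)^{i-j}h_i(N).$$
These Tor modules are the Koszul homology modules of $x_1^{n_1},\ldots,x_d^{n_d}$ on $N$. We write $\lambda_N=h_0(N)$ whatever the dimension of $N$. A free resolution of $N$ gives
\begin{equation}\label{euler}
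\lambda_N(\n)=n_1\cdots n_d\rank N+\chi_1(N).
\end{equation}
For a matrix $\varphi$ over $S$, let $\varphi_A$ be its reduction to $A$. The coefficient of the socle monomial $x^{\n-\one}$, where $\one=(1,\ldots,1)$, defines a perfect pairing on each $A^a$. Under these pairings $\varphi_A$ and its transpose $\varphi^*_A$ are dual maps.

The first lemma is a variant of the standard linearization of a polynomial by a determinant (compare \cite{V}).

\begin{lem}\label{lin}
Let $P\in\Z[T_1,\ldots,T_r]$. There are integer matrices $\Phi_i',\Phi_i''$ of size $p_i\times p$, with $p=p_1+\cdots+p_r$, such that the following holds. Put $\Phi_i(T_i)=\Phi_i'+T_i\Phi_i''$, and let $\Phi(T)$ be the square matrix obtained by stacking these matrices. Then for every $a\in k^r$,

\smallskip
\noindent (i) $\dim\ker\Phi(a)=[P(a)=0]$;

\noindent (ii) the rows of any proper subfamily of $\Phi_1(a_1),\ldots,\Phi_r(a_r)$ are linearly independent.
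\end{lem}
\begin{proof}
Write $P=\sum_{|\gamma|\leqslant D}P_\gamma T^\gamma$. Take unknowns $u_\gamma$, for $|\gamma|\leqslant D$, and $w_1,\ldots,w_r$. The rows of $\Phi_i$ are $w_i$ and the forms $u_\gamma-T_iu_{\gamma-e_i}$, where $\gamma$ runs over the exponents whose first non-zero entry is the $i$-th. Give $\Phi_1$ the additional row $\sum P_\gamma u_\gamma+\sum w_i$. There are as many rows as unknowns.

At $T=a$ the rows other than the additional one are independent. Their common kernel is the line $u_\gamma=a^\gamma u_0$, $w_i=0$, on which the additional row equals $P(a)u_0$. This proves (i), and (ii) when $\Phi_1$ is omitted. If $\Phi_i$ with $i\ne1$ is omitted, then $w_i$ occurs in the additional row only, and (ii) follows again.
\end{proof}

The second lemma replaces modules by normal domains. Its construction is the classical one by Bourbaki sequences \cite{EG,MNP}; we need in addition that it preserves Koszul homology. We use the following case of Kleiman's theorem \cite{Kl}. Let a vector bundle of rank $\rho\geqslant2$ on a smooth variety over $k$ be generated by a finite-dimensional space of sections. Then the degeneracy scheme of $\rho-1$ general sections from this space is empty or of pure codimension two. It is smooth outside a closed set of codimension at least six in the variety.

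\begin{lem}\label{normal}
Let $M$ be a reflexive $S$-module which is not free. Then $B=S[v_1,v_2]$ has a graded quotient $R$ which is a normal domain of dimension $d$, finite over $S$, such that
$$H^j_\m(R)\cong H^j_\m(M)\quad(j<d),\qquad h_i(R)=h_i(M)\quad(i\geqslant1,\text{ all }\n).$$
\end{lem}
\begin{proof}
View $M$ as a $B$-module killed by $v_1,v_2$. Let $Y\subseteq V(v_1,v_2)$ be the locus where $M$ is not free over $S$. By reflexivity, $\operatorname{ht}\p\geqslant5$ and $\depth M_\p\geqslant2$ for all $\p\in Y$.

Let $\Omega$ be a first syzygy of $M$ over $B$. A set of generators of $\Ext^1_B(\Omega,B)$ defines an extension $0\to L\to E\to\Omega\to0$ with $L$ free and $\Ext^1_B(E,B)=0$. Outside $Y$ the module $E$ has projective dimension at most one, so it is locally free there. At the points of $Y$ it has depth at least three. It is not free, since $M$ is not free over $S$. After adding free summands to $L$ and $E$ we may assume that $\rho=\rank E\geqslant2$.

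Choose $\rho-1$ general elements of $E$ of the same large degree, and let $C$ be the quotient of $E$ by them. Apply Kleiman's theorem on $\mathbb P^{d+1}\setminus Y$, and also on the line $V(x_1,\ldots,x_d)$, which misses $Y$. The degeneracy scheme $X$ is then as described above and misses this line. In particular the chosen elements generate a free submodule.

By the Hilbert-Burch theorem, outside $Y$ the module $C$ is locally isomorphic to the ideal of the cone over $X$. At the points of $Y$ it has depth at least three. So $C$ is torsion-free of rank one, and it is isomorphic to a homogeneous ideal $\mathfrak a$ of height at least two. This ideal is proper because $E$ is not free. Isomorphic ideals of height at least two in a factorial ring are equal, so $\mathfrak a$ defines the cone over $X$ outside $Y$.

Thus $R=B/\mathfrak a$ is Cohen-Macaulay of codimension two outside $Y$, and it has depth at least two at its points in $Y$. Hence $R$ has pure dimension $d$ and satisfies $(S_2)$. It is regular in codimension one, since $Y$ and the singular locus of $X$ have codimension at least five. So $R$ is normal, and it is a domain because it is graded with $R_0=k$. It is finite over $S$ because $V(\mathfrak a)$ meets $V(x_1,\ldots,x_d)$ only at the origin.

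For both $N=M$ and $N=R$ we now have exact sequences
$$0\to L_1\to E\to Z\to0,\qquad 0\to Z\to L_0\to N\to0$$
with $L_0,L_1$ free over $B$. They give $H^j_\m(N)\cong H^{j+1}_\m(E)$ for $j<d$. The ring $\bar B=B/\q(\n)B$ has depth two, and $\Tor_i^B(N,\bar B)=\Tor_i^S(N,A)$ has finite length. So the connecting map $\Tor_1^B(Z,\bar B)\to L_1\otimes\bar B$ is zero, and $\Tor_i^B(N,\bar B)\cong\Tor_{i-1}^B(E,\bar B)$ for $i\geqslant2$. Using $\depth\bar B=2$ again,
$$\Tor_1^B(N,\bar B)\cong H^0_\m(Z\otimes\bar B)\cong H^0_\m(E\otimes\bar B).$$
All these modules depend on $E$ only, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first show that lengths can measure the ranks of certain tensors. Let $G$ be an $S$-module generated by elements $g_1,\ldots,g_a$ of degree zero, and put $\bar G=G/\q(\n)G$. For an $a\times a$ matrix $C=(c_{jl})$ over $k$, define
$$\tau(C)=\sum_{j,l}c_{jl}\sum_{\alpha+\beta=\n-\one}x^\beta g_j\otimes x^\alpha g_l\ \in\ \bar G\otimes_k\bar G,$$
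where $\alpha,\beta\in\N^d$. The rank of $\tau(C)$ is its rank as a linear map from the dual of $\bar G$ to $\bar G$.

\begin{lem}\label{pair}
There are a homogeneous square matrix $\varphi$ over $S$ and an integer $c$ such that, for all $\n$,
$$\dim\ker\varphi_A=c\,n_1\cdots n_d+2\lambda_G(\n)-\rank\tau(C).$$
\end{lem}
\begin{proof}
Let $\sigma:S^b\to S^a$ present $G$ on the given generators, and put
$$\varphi=\begin{pmatrix}\sigma^*&0\\ C&\sigma\end{pmatrix}:S^a\oplus S^b\longrightarrow (S^b)^*\oplus S^a.$$
The matrix $C$ induces a map $\bar C:\ker\sigma_A^*\to\coker\sigma_A=\bar G$, and
$$\dim\ker\varphi_A=\dim\ker\sigma_A+\dim\ker\bar C.$$
The first summand is $(b-a)\dim A+\lambda_G(\n)$. By duality $\ker\sigma_A^*$ is the dual of $\bar G$: a functional $\mu$ corresponds to the vector with entries
$$f_l=\sum_{\alpha+\beta=\n-\one}\mu(x^\alpha g_l)\,x^\beta .$$
Hence $\bar C(\mu)=(1\otimes\mu)\tau(C)$, and the second summand is $\lambda_G(\n)-\rank\tau(C)$.
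\end{proof}

The next lemma is the heart of the proof. Let $k[x_{00},x_{01},x_{10},x_{11}]$ act on $k[s_0,s_1,t_0,t_1]$ by $x_{jl}\mapsto s_jt_l$, and let $H$ be the submodule generated by $t_0,t_1$. It has a basis consisting of the monomials $s^\gamma t^\delta$ with $|\delta|=|\gamma|+1$, and such a monomial has degree $|\gamma|$. Give all four variables the exponent $n$, and put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Theta=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

\begin{lem}\label{gadget}
We have $\dim\bar H=(4n^3+2n)/3$. Moreover, there are linearly independent elements $w_0,\ldots,w_{2n-1}$ of $\bar H$, signs $\varepsilon_m$, and an enumeration $a_0,\ldots,a_{2n-1}$ of the integers in $(-n,n]$ such that
$$\tau(J)=\sum_m\varepsilon_m\,w_{2n-1-m}\otimes w_m,\qquad \tau(\Theta)=\sum_m\varepsilon_ma_m\,w_{2n-1-m}\otimes w_m.$$
\end{lem}
\begin{proof}
A basis of $\bar H$ is formed by the monomials divisible by no $s_j^nt_l^n$. These are the monomials with $\gamma\in[0,n)^2$ or $\delta\in[0,n)^2$. Put $\theta(u)=\min\{u+1,2n-1-u\}$ for $-1\leqslant u\leqslant2n-1$; it is the number of points of $[0,n)^2$ with coordinate sum $u$. The first condition holds for $n^3+n^2$ monomials and the second for $n^3-n^2$. Both hold for $\sum_u\theta(u)\theta(u+1)=2(n^3-n)/3$ monomials. This gives $\dim\bar H$.

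The description of the basis also shows that $\bar H$ vanishes in degrees above $2n-2$. In degree $2n-2$ it has the basis
$$w_m=(s_0s_1)^{n-1}t_0^mt_1^{2n-1-m},\qquad 0\leqslant m\leqslant2n-1.$$
In a term $x^\beta t_j\otimes x^\alpha t_l$ of $\tau$ we have $|\alpha|+|\beta|=4n-4$. So the term is non-zero only if both factors have degree $2n-2$ and $s$-part $(s_0s_1)^{n-1}$. This means that $\alpha_{00}+\alpha_{01}=\alpha_{10}+\alpha_{11}=n-1$. Exactly $\theta(u)$ such $\alpha$ have $\alpha_{00}+\alpha_{10}=u$, and for them
$$x^\beta t_0\otimes x^\alpha t_1=w_{2n-1-u}\otimes w_u,\qquad x^\beta t_1\otimes x^\alpha t_0=w_{2n-2-u}\otimes w_{u+1}.$$
Therefore the coefficient of $w_{2n-1-m}\otimes w_m$ is $\theta(m)$ in $\tau(\Theta)$ and $\varepsilon_m=\theta(m)-\theta(m-1)$ in $\tau(J)$. We have $\varepsilon_m=1$ for $m<n$ and $\varepsilon_m=-1$ for $m\geqslant n$. The numbers $a_m=\varepsilon_m\theta(m)$ are thus $1,\ldots,n,-(n-1),\ldots,0$.
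\end{proof}

Now take $r$ blocks of four variables $x_{jl}^{(i)}$, and give the $i$-th block the exponent $n_i$. Take two more variables $y,z$, both with the exponent $n_0$.

\begin{lem}\label{cm}
For every $P\in\Z[T_1,\ldots,T_r]$ there is a non-zero module $K$ over $k[x^{(i)}_{jl},y,z]$, presented by a square matrix with non-zero determinant, such that $\lambda_K-N_P$ is a polynomial in $n_0,\ldots,n_r$.
\end{lem}
\begin{proof}
We first work over $S=k[x^{(i)}_{jl}]$, so that $\dim A=\prod_{i=1}^rn_i^4$. Write the matrix of Lemma \ref{lin} as $\Phi(T)=\Psi_0+\sum T_i\Psi_i$. Put $G=k^p\otimes_kH\otimes_k\cdots\otimes_kH$, with one factor $H$ for each block, and
$$C=\Psi_0\otimes J\otimes\cdots\otimes J+\sum_{i=1}^r\Psi_i\otimes J\otimes\cdots\otimes\Theta\otimes\cdots\otimes J,$$
where $\Theta$ stands in the $i$-th place. The construction $\tau$ is linear and compatible with these tensor products. By Lemma \ref{gadget}, after reordering rows, the non-zero part of $\tau(C)$ is block diagonal. It has one block $\pm\Phi(a)$ for each integer point $a$ of $\prod_i(-n_i,n_i]$. So Lemma \ref{lin} gives
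$$\rank\tau(C)=p\prod_{i=1}^r2n_i-N_P(n_1,\ldots,n_r).$$
Since $\lambda_G=p\prod_i(4n_i^3+2n_i)/3$, Lemma \ref{pair} yields a square matrix $\varphi$, of size $h$ say, such that $\dim\ker\varphi_A-N_P$ is a polynomial.

Let $K$ be the cokernel over $S[y,z]$ of the homogeneous matrix
$$\psi=\begin{pmatrix}yI_h&\varphi\\0&zI_h\end{pmatrix},\qquad\det\psi=(yz)^h.$$
As $\psi$ is square, $\lambda_K$ is the dimension of its kernel over $A[y,z]/(y^{n_0},z^{n_0})$. A pair $(f,g)$ lies in this kernel if and only if $g=z^{n_0-1}\sum_{j<n_0}y^jg_j$ with $g_j\in A^h$, and $yf=-\varphi g$. The last equation is solvable exactly when $\varphi g_0=0$. Its solutions then form a coset of a space of dimension $hn_0\dim A$. Hence
$$\lambda_K=\dim\ker\varphi_A+h(2n_0-1)\dim A,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=k[x^{(i)}_{jl},y,z,y',z']$, with $y,z,y',z'$ as the block numbered $0$. Let $y',z'$ act as zero on the module $K$ of Lemma \ref{cm}. This does not change $\lambda_K$, and $K$ is a Cohen-Macaulay $S$-module of codimension three.

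The idealization $S\ltimes K$ has the dimension filtration $0\subset K\subset S\ltimes K$, with Cohen-Macaulay quotients $K$ and $S$. So it is sequentially Cohen-Macaulay, and its length function is $\dim A+\lambda_K$. This proves the last assertion.

(i) Let $\sigma$ be a presentation matrix of $K$ over $S$, and put $M=\coker\sigma^*$. Since $K$ is a torsion module, $\sigma^*$ is injective and $\Ext^1_S(M,S)=K$. So $M$ has projective dimension one and is free outside a closed set of codimension three. Hence it is reflexive. By duality,
$$\chi_1(M)=\dim\ker\sigma_A^*=\dim\coker\sigma_A=\lambda_K.$$
Let $R$ be the normal domain given by Lemma \ref{normal}, and let $e$ be its rank over $S$. Then $\depth R=d-1$, and (\ref{euler}) gives $\lambda_R=e\dim A+\lambda_K$. This is (i).

(ii) Take a free resolution $0\to F_1\to F_0\to R\to0$ over $S$. By local duality and Lemma \ref{normal}, $\Ext^1_S(R,S)\cong K$. So there are exact sequences
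$$0\to\Hom_S(R,S)\to F_0^*\to Z\to0,\qquad 0\to Z\to F_1^*\to K\to0.$$
The length in (ii) is the rank of the map $R\otimes A\to R\otimes H^d_\m(S)$. Its Matlis dual is the natural map $\Hom_S(R,S)\to\Hom_S(R,A)\subseteq F_0^*\otimes A$. Therefore
$$\ell(R/\q(\n)^{\lim})=\dim(F_0^*\otimes A)-\dim(Z\otimes A)=e\dim A+h_0(K)-h_1(K).$$
Without the variables $y',z'$, the module $K$ has only two Koszul homology modules, both of length $\lambda_K$. Adding two variables that act as zero gives $h_1(K)=3\lambda_K$. So the length is $e\dim A-2\lambda_K$, as required.
\end{proof}

\section{One-dimensional non-Cohen-Macaulay loci}
To prove Theorem \ref{curve} we distribute the matrices $\Phi_i$ of Lemma \ref{lin} over $r$ lines through the origin, and let the lines interact through higher Koszul homology. Put
$$W=k^p\oplus k^{p_1}\oplus\cdots\oplus k^{p_r},\qquad W_i=W\oplus k^{p_i}\oplus k^{p_i}.$$
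We write the elements of $W$ as $(\zeta,\eta_1,\ldots,\eta_r)$, and call the two further components of $W_i$ $\omega$ and $\omega'$.

\begin{lem}\label{unip}
There is a unipotent automorphism $g_i$ of $W_i$ with the following property. For $n\geqslant1$ and $\xi=(\zeta,\eta_1,\ldots,\eta_r)\in W$, we have $g_i^n\xi\in W$ if and only if
\begin{equation}\label{cond}
\Phi_i(n^2)\zeta=0\quad\text{and}\quad\eta_i=-6n\Phi_i''\zeta.
\end{equation}
In this case $g_i^n\xi$ is obtained from $\xi$ by changing the sign of $\eta_i$.
\end{lem}
\begin{proof}
Let $\nu$ send a vector of $W_i$ to the vector whose components in the positions of $\eta_i,\omega,\omega'$ are $12\Phi_i''\zeta$, $\eta_i$ and $\omega-\Phi_i'\zeta$, and whose other components are zero. Then $\nu$ is nilpotent, and we put $g_i=\exp\nu$. For $\xi\in W$, these three components of $g_i^n\xi$ are
$$\eta_i+12n\Phi_i''\zeta,\qquad n\eta_i+6n^2\Phi_i''\zeta,\qquad -n\Phi_i'\zeta+\tfrac12n^2\eta_i+2n^3\Phi_i''\zeta,$$
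and the remaining ones are those of $\xi$. The second expression vanishes exactly when $\eta_i=-6n\Phi_i''\zeta$. The first is then $-\eta_i$ and the third is $-n\Phi_i(n^2)\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Let $S=k[x_1,y_1,\ldots,x_r,y_r]$. Make $K_i=W_i^*\otimes_kk[t]$ an $S$-module by letting $x_i$ act as $t$, $y_i$ as $tg_i^*$, and the other variables as zero. Let $L=W^*$, with all variables acting as zero. Setting $t=0$ and restricting functionals gives surjections $K_i\to L$. Define $K$ by the exact sequence
$$0\to K\to\bigoplus_iK_i\to L\to0,$$
and let $M$ be an $(r-1)$-th syzygy of $K$. Since $r\geqslant3$, the module $M$ is reflexive.

The support of $K$ is a union of $r$ lines, at whose generic points $K$ has projective dimension $2r-1$. So the non-free locus of $M$ is exactly this union. By Lemma \ref{normal} and local duality, the associated normal domain $R$ has a non-Cohen-Macaulay locus of dimension one. By (\ref{euler}),
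$$\lambda_R=e\prod_im_in_i+\chi_r(K),\qquad e=\rank_SR.$$
Let $U$ be the cokernel of $\bigoplus_i\Tor^S_r(K_i,A)\to\Tor^S_r(L,A)$. The long exact sequence gives
$$\chi_r(K)=\sum_i\chi_r(K_i)-\chi_r(L)+\dim U.$$
Here $\chi_r(L)$ is a constant. The Koszul complex of $x_i^{m_i},y_i^{n_i}$ on $K_i$ has homology only in degrees $0$ and $1$, of length $\min\{m_i,n_i\}\dim W_i$ in each. The other variables act as zero, so $\chi_r(K_i)$ is a constant multiple of $\min\{m_i,n_i\}$. It remains to compute $\dim U$.

Let $\Lambda_i$ be the exterior algebra on the Koszul generators $e_i,f_i$ belonging to $x_i^{m_i},y_i^{n_i}$. The Koszul homology of $L$ is $L\otimes\Lambda_1\otimes\cdots\otimes\Lambda_r$. The image in it of the Koszul homology of $K_i$ is
$$(L\otimes\Lambda_i^0\ \oplus\ Z_i)\otimes\bigotimes_{l\ne i}\Lambda_l,$$
where $Z_i\subseteq L\otimes\Lambda_i^1$ is the image of the $1$-cycles. Denoting restriction to $W$ by a bar, we find
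$$Z_i=\begin{cases}L\otimes f_i&\text{if }m_i<n_i,\\ L\otimes e_i&\text{if }m_i>n_i,\\ \{\bar v\otimes f_i-\overline{(g_i^*)^{n_i}v}\otimes e_i\mid v\in W_i^*\}&\text{if }m_i=n_i.\end{cases}$$
In total degree $r$, every multidegree other than $(1,\ldots,1)$ has a zero entry, and so lies in the image. Thus $U$ is a quotient of $L\otimes\Lambda_1^1\otimes\cdots\otimes\Lambda_r^1$.

Consequently $U^*$ consists of families $(\xi_\epsilon)$ of vectors in $W$, indexed by $\epsilon\in\{0,1\}^r$, where $\epsilon_i=0$ stands for $e_i$ and $\epsilon_i=1$ for $f_i$. They are subject to the following conditions. If $\epsilon_i=0$ and $\epsilon'$ differs from $\epsilon$ only in the $i$-th place, then
$$\xi_{\epsilon'}=0\ \text{ if }m_i<n_i,\qquad \xi_\epsilon=0\ \text{ if }m_i>n_i,\qquad \xi_{\epsilon'}=g_i^{n_i}\xi_\epsilon\ \text{ if }m_i=n_i.$$

Put $I=\{i\mid m_i=n_i\}$. Such a family is supported on one face of the cube, with free directions $I$, and it is determined by its value $\xi$ at the lowest vertex of that face. By Lemma \ref{unip}, $\xi$ satisfies (\ref{cond}) with $n=n_i$ for each $i\in I$. Conversely, every such $\xi$ extends to a family. Indeed, the sign changes commute, and changing the sign of $\eta_l$ does not affect (\ref{cond}) for $i\ne l$. Therefore
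$$\dim U=\sum_{i\notin I}p_i+\dim\bigcap_{i\in I}\ker\Phi_i(n_i^2).$$
By Lemma \ref{lin}, this equals $2\sum_{i\notin I}p_i$ if $I\ne\{1,\ldots,r\}$, and it equals $[P(n_1^2,\ldots,n_r^2)=0]$ otherwise. The formula follows, with $b_i=2p_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
Over $\mathbb Q$ the rings of Theorems \ref{main} and \ref{curve} can be computed from $P$. The only choice that is not explicit is that of the general elements in Lemma \ref{normal}. One can enumerate the candidates and test the required conditions on $X$ with Gr\"obner bases. By the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Ma}, for a suitable fixed $s$ no algorithm decides whether $P_0\in\Z[T_1,\ldots,T_s]$ has an integer zero.

(i) Apply Theorem \ref{main} to
$$P=P_0(T_1,\ldots,T_s)^2+\sum_{i=0}^s(V_i-T_i^{s+2})^2,$$
a polynomial in $2s+2$ variables. Then
$$N_P(n,\ldots,n)\leqslant(2n^{1/(s+2)}+1)^{s+1}=o(n).$$
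If $P_0$ has no integer zero, then $N_P=0$ and the length is a polynomial for all $n$. Otherwise $N_P(n,\ldots,n)$ tends to infinity, because $T_0$ is free. An $o(n)$ function that tends to infinity agrees with a given polynomial at only finitely many $n$. So in this case the length is not given by finitely many polynomials.

(ii) Put $r=3s+2$ and apply Theorem \ref{curve} to
$$P=P_0(T_1+T_2-T_3,\ldots,T_{3s-2}+T_{3s-1}-T_{3s})^2+(T_r-T_{r-1}^2)^2.$$
If $P_0$ has no integer zero, then the length is a polynomial on each of the $3^r$ sets determined by the signs of the $m_i-n_i$. So it is piecewise polynomial.

Suppose that $P_0$ has a zero and that the length is piecewise polynomial on the set where all exponents are at least $t$. Every integer $a$ has the form $u^2+v^2-(v+1)^2$ with $u,v\geqslant t$: take $u$ large with $u^2-a$ odd. Hence there is $z\in\N^{3s}$, with all entries at least $t$, such that the last term in the formula of Theorem \ref{curve} equals $[w=u^2]$ at $\underline m=\n=(z,u,w)$.

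One of the sets $a+\N b_1+\cdots+\N b_l$ on which the length is a polynomial contains infinitely many of the points with $w=u^2$. By Dickson's lemma, two of these points differ by a non-zero element of $\N b_1+\cdots+\N b_l$. The infinite arithmetic progression that starts with these two points lies in that set and in the plane $\underline m=\n=(z,u,w)$. Along it $[w=u^2]$ is a bounded polynomial, so it is constantly $1$. This is impossible, since a parabola contains no three collinear points.
\end{proof}

\section{Parametric decomposition}
In this section $(R,\m)$ is any Noetherian local ring, $\x$ is any system of parameters of $M$, and $\q=(\x)$. Following \cite{CT}, $\x$ has the \emph{property of parametric decomposition} if
$$\q^{j+1}M=\bigcap_{\gamma\in\N^d,\ |\gamma|=j}\q(\gamma+\one)M\qquad\text{for all }j\geqslant0.$$
Regular sequences have this property \cite{HRS}. It was characterized for sequences of non-zerodivisors in \cite{GS}, and for good systems of parameters in \cite{CT}. We show that in general it means that $\lambda_M$ attains a natural upper bound, and that it rules out the behaviour found above. For $\alpha\in\N^d$ put
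$$c(\alpha)=\ell(x^\alpha M/\q x^\alpha M)=\ell\big(M/(\q M+(0:_Mx^\alpha))\big).$$

\begin{theorem}\label{pd}
For all $\n$ we have $\lambda_M(\n)\leqslant\sum_{\alpha\leqslant\n-\one}c(\alpha)$, and the following conditions are equivalent:

\smallskip
\noindent (i) $\x$ has the property of parametric decomposition.

\noindent (ii) $x^\alpha M\cap\q(\alpha+\one)M=\q x^\alpha M$ for all $\alpha\in\N^d$.

\noindent (iii) $\lambda_M(\n)=\sum_{\alpha\leqslant\n-\one}c(\alpha)$ for all $\n$.

\smallskip
\noindent When they hold, $\lambda_M$ is a polynomial for $n_1,\ldots,n_d\gg0$, and
$$\ell(M/\q^{n+1}M)=\sum_{|\alpha|\leqslant n}c(\alpha)\qquad\text{for all }n\geqslant0.$$
\end{theorem}
\begin{proof}
We use repeatedly that $x^\beta\in\q(\gamma+\one)$ whenever $\beta\not\leqslant\gamma$. For a finite subset $\Gamma$ of $\N^d$ that is closed downwards, let $\mathfrak a_\Gamma$ be generated by the $x^\beta$ with $\beta\notin\Gamma$. If $\alpha$ is maximal in $\Gamma$, then $\q x^\alpha\subseteq\mathfrak a_\Gamma\subseteq\q(\alpha+\one)$. So
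$$\mathfrak a_{\Gamma\setminus\{\alpha\}}M/\mathfrak a_\Gamma M\cong x^\alpha M/(x^\alpha M\cap\mathfrak a_\Gamma M)$$
has length at most $c(\alpha)$, with equality under (ii). By induction, $\ell(M/\mathfrak a_\Gamma M)\leqslant\sum_{\alpha\in\Gamma}c(\alpha)$, with equality under (ii). Taking for $\Gamma$ a box or a simplex gives the inequality, the implication $(ii)\Rightarrow(iii)$, and the formula for $\ell(M/\q^{n+1}M)$.

\noindent $(iii)\Rightarrow(ii)$. Equality for the box with top vertex $\alpha$ forces equality in the step that removes $\alpha$. This is condition (ii) for $\alpha$.

\noindent $(ii)\Rightarrow(i)$. The inclusion $\subseteq$ in the definition always holds. Let $u$ lie in the intersection, and suppose that $u=\sum_{|\beta|=i}x^\beta u_\beta$ with $i\leqslant j$. For each $\beta$ choose $\gamma\geqslant\beta$ with $|\gamma|=j$. Then $u\in\q(\gamma+\one)M\subseteq\q(\beta+\one)M$, and all the other terms of the sum also lie in $\q(\beta+\one)M$. By (ii), $x^\beta u_\beta\in\q^{i+1}M$. Induction on $i$ gives $u\in\q^{j+1}M$.

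\noindent $(i)\Rightarrow(ii)$. Put $N=x^\alpha M\cap\q(\alpha+\one)M$, so that $\q x^\alpha M\subseteq N\subseteq\q^{|\alpha|}M$. By Krull's intersection theorem it suffices to prove that
$$N\cap\q^jM\subseteq\q x^\alpha M+\q^{j+1}M\qquad\text{for all }j\geqslant|\alpha|.$$
Let $u=\sum_{|\beta|=j}x^\beta u_\beta\in N$. If $j>|\alpha|$, the terms with $\beta\geqslant\alpha$ lie in $\q x^\alpha M$, and we may remove them. We claim that $u\in\q(\gamma+\one)M$ whenever $|\gamma|=j$. If $\gamma\not\geqslant\alpha$, this holds because $u\in x^\alpha M$. If $\gamma=\alpha$, it holds because $u\in N$. In the remaining case $x^\gamma$ does not occur in the sum, and every other monomial of degree $j$ belongs to $\q(\gamma+\one)$. This proves the claim, and $u\in\q^{j+1}M$ by (i).

Finally, choose $t$ such that $0:_Mx_i^t=0:_Mx_i^{t+1}$ for all $i$. Then $c(\alpha)$ depends only on the numbers $\min\{\alpha_i,t\}$. So the sum in (iii) is a polynomial, linear in each variable, for $n_1,\ldots,n_d\geqslant t$.
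\end{proof}

\end{document}
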